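\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}\def\SS{\mathbb{S}}\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}
\def\dint{\mathrm{d}}\def\ind{\mathbf{1}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bfseries Schl\"afli random cones with arbitrary distribution:\\ Poisson limits and the cube of Cover and Efron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider $n$ independent random linear hyperplanes in $\RR^{d+1}$ with a common distribution, about which nothing is assumed except general position. It is shown that the combinatorial type of the Schl\"afli random cone always converges, as $n\to\infty$, and that the limit is a mixture of typical cells of stationary Poisson hyperplane tessellations in $\RR^d$. The distributions for which the limit is the cube, as suggested by Cover and Efron, are characterized. In every dimension $d\ge2$ the threshold is Hausdorff dimension one.
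\end{abstract}

\section{Introduction and description of the main results}

\subsection{Introduction}
Linear hyperplanes in general position cut $\RR^{d+1}$ into polyhedral cones. Neither the number of these cones nor their average numbers of faces depend on the position of the hyperplanes. The theory of random conical tessellations, founded by Cover and Efron \cite{CE} and developed by Hug and Schneider \cite{HS}, is therefore set up for an arbitrary distribution of the hyperplanes. Cover and Efron found that the mean face numbers of the cross-section of a randomly chosen cone tend to those of the $d$-dimensional cube, whatever the distribution, and they described the expected cross-section as a cube. The same distribution-free count lies behind the result of Goaoc and Welzl \cite{GW} on extreme points of random order types.

Kabluchko, Temesvari and Th\"ale \cite{KTT} asked whether the cross-section really becomes a cube. For uniformly distributed hyperplanes they showed that it does not: after rescaling, it converges to the typical cell of a stationary and isotropic Poisson hyperplane tessellation. Their proof uses rotational invariance and explicit densities. For general distributions we know only of mean value formulas; see \cite{HS,KT}.

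In this paper we answer the question for all distributions, including singular and fractal ones. A limit always exists, and it is always built from typical Poisson cells. Whether Cover and Efron's cube is the limit is decided by a simple geometric criterion.

\subsection{Definition of the random cones and their limits}
Fix $d\ge2$. Throughout, $\mu$ is an even probability measure on $\SS^d$ that vanishes on every great subsphere. This is the standing assumption of \cite{HS}. Let $U_1,U_2,\ldots$ be independent with law $\mu$, and put $H_k:=U_k^\perp$. Almost surely, $H_1,\ldots,H_n$ divide $\RR^{d+1}$ into $C(n,d+1)=2\sum_{m=0}^d\binom{n-1}{m}$ cones. The \textbf{Schl\"afli random cone} $S_n$ is one of them, chosen uniformly. We write $\type(S_n)$ for the combinatorial type of the spherical polytope $S_n\cap\SS^d$, and we call a cone a \textbf{cube} if its type is that of $[0,1]^d$. As in \cite{KTT}, the \textbf{profile} of $S_n$ is its intersection with the tangent space of $\SS^d$ at a uniform point of $S_n\cap\SS^d$.

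The \textbf{direction} of a hyperplane in $\RR^d$ is its unit normal vector, up to sign. A finite measure $\varphi$ on directions defines the translation-invariant measure
\[
\Theta_\varphi:=\int\!\!\int_\RR\ind\big\{\{x:\langle y,x\rangle=c\}\in\cdot\,\big\}\,\dint c\,\varphi(\dint y).
\]
If the support of $\varphi$ spans $\RR^d$, then $Z(\varphi)$ denotes the \textbf{typical cell} of the Poisson hyperplane tessellation with intensity measure $\Theta_\varphi$; see \cite[Chapter 10]{SW}. When $\varphi$ is random, $Z(\varphi)$ is sampled conditionally on $\varphi$. We call $\varphi$ \textbf{irreducible} if it is not concentrated on $V_1\cup V_2$ for any non-trivial decomposition $\RR^d=V_1\oplus V_2$. At the other extreme, if $\varphi$ charges only $d$ directions, then $Z(\varphi)$ is a parallelepiped.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $\mu$ there is a random directional measure $\varphi$ such that
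\[
\lim_{n\to\infty}\sum_T\big|\PP[\type(S_n)=T]-\PP[\type(Z(\varphi))=T]\big|=0,
\]
where $T$ runs through all combinatorial types. Moreover, the proportion of cones of type $T$ in the tessellation converges almost surely to $\PP[\type(Z(\varphi))=T]$.
\end{theorem}

The measure $\varphi$ is constructed in Section~\ref{sec:model} from the conditional distribution of a hyperplane given that it passes through a typical vertex. For uniform $\mu$ it is a linear image of the isotropic measure, in agreement with \cite{KTT}. By polarity \cite[Theorem 3.1]{HS}, there is a dual statement for Cover--Efron cones. Inequalities for Poisson tessellations now apply to the limit law of every $\mu$. For example, by \cite{Sch}, no distribution gives a limit law whose vertex number has a larger variance than in the uniform case.

The next result says exactly when the limit is the cube. In that case no randomness is needed.

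\begin{theorem}\label{thm:cube}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\PP[S_n\text{ is a cube}]\to1$, as $n\to\infty$.
\item[(ii)] There is no random tuple $(V_1,\ldots,V_{d+1})$ of almost surely linearly dependent unit vectors such that deleting any one of $V_1,V_2,V_3$ leaves a tuple whose law is absolutely continuous with respect to $\mu^{\otimes d}$.
\item[(iii)] For every sequence of arrangements of $n$ linear hyperplanes in general position whose empirical distributions converge weakly to the law of $H_1$, the proportion of cubes among the cones tends to $1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:dim}
\begin{itemize}
\item[(a)] If $\mu$ is concentrated on a Borel set of Hausdorff dimension less than $1$, then the statements of Theorem~\ref{thm:cube} hold.
\item[(b)] If $\mu$ vanishes on all Borel sets of Hausdorff dimension at most $1$, then they fail, and $\varphi$ is almost surely irreducible. In this case the profile of $S_n$ converges in distribution to $Z(\varphi)$ modulo affine maps.
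\end{itemize}
\end{theorem}

In dimension exactly one, both behaviours occur. Let $t$ be uniform on $[-1,1]$. The normal vector $(1,t,\ldots,t^d)$ leads to the cube, because $d+1$ distinct points of the moment curve are linearly independent. The normal vector $(1,t,\ldots,t^{d-1},t^{d+1})$ does not. Indeed, $d+1$ points of this curve are dependent whenever their parameters sum to zero, and the uniform distribution on such parameters violates (ii).

If $\mu$ has a continuous density, a mixed Poisson limit is to be expected. For a singular $\mu$ the situation is different. The mass of the hyperplanes passing within distance $t$ of a typical vertex may vary irregularly with $t$, and at different rates along different edges. The hyperplanes near the vertex then need not converge under any rescaling, and nothing suggests stationarity.

Our proof rests on a dichotomy for each pair of edges at a typical vertex. Either almost no nearby hyperplane crosses both edges, and then they span a quadrilateral. Or a positive proportion does, and then $\mu$ is forced to be asymptotically translation invariant along both edges. In the second case we call the edges linked. The connected components of this relation carry independent stationary Poisson processes, and the cell is combinatorially the product of its faces in these components.

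The rigidity step uses tangent measures in the sense of Preiss \cite{Pre}. The device of showing that a measure is invariant under its own support is familiar from measure rigidity \cite{KS}. The conclusion is similar in spirit to the invariance theorems for stationary line processes of Davidson, Krickeberg, Papangelou and Kallenberg \cite{Kal}, but we have no stationarity to start from. For $d=2$, condition (ii) is a version for measures of the absence of quadratically many collinear triples; compare \cite{ES,Col}. The only deep external input is a radial projection theorem, stated as Theorem~\ref{thm:tubes}. It is used only for Theorem~\ref{thm:dim}(b) with $d\ge3$.

Section~\ref{sec:vertex} introduces links, and Section~\ref{sec:flat} proves the rigidity statement. In Section~\ref{sec:model} we construct $\varphi$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:conv}, and Theorems~\ref{thm:cube} and~\ref{thm:dim} in Section~\ref{sec:cube}.

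\section{Hyperplanes near a typical vertex}\label{sec:vertex}

In this section we reduce the problem to the cells at one vertex and describe the hyperplanes that pass near it.

\subsection{Reduction to an affine arrangement}
We intersect everything with $\{x_{d+1}=1\}\cong\RR^d$. From now on the $H_k$ are affine hyperplanes in $\RR^d$, and $\mu$ also denotes their law. By our assumption, $\mu$-almost every hyperplane misses a given point and is not parallel to a given line. In particular, the arrangement is almost surely simple.

The arrangement has $\binom nd$ vertices and $\binom{n-1}{d}$ bounded cells. The bounded cells account for all but $O(n^{d-1})$ of the antipodal pairs of cones. Put $B:=(H_1,\ldots,H_d)$ and $\{p\}:=H_1\cap\ldots\cap H_d$. Let $\xi_n(T)$ be the number of bounded cells of type $T$ with vertex $p$, divided by the vertex number $f_0(T)$. Counting incidences between cells and vertices gives
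\begin{equation}\label{eq:root}
\PP[\type(S_n)=T]=\EE\,\xi_n(T)+O(1/n).
\end{equation}

The \textbf{axes} of $B$ are the lines $L_i:=\bigcap_{j\ne i}H_j=p+\RR e_i$, where $\|e_i\|=1$. For $J\subseteq\{1,\ldots,d\}$ we put $E_J:=p+\mathrm{span}\{e_i:i\in J\}$. For a direction $y$ we write $y_i:=\langle y,e_i\rangle$.

\subsection{Conditional directions and links}
For a line $L$, let $\alpha_L$ be the law of the point $H\cap L$, where $H$ has law $\mu$. It has no atoms.

\begin{lemma}\label{lem:diff}
Fix a line $L$ and a Borel set $A$ of hyperplanes. For $\alpha_L$-almost every $q$, all non-degenerate intervals $I\ni q$ have positive measure, and the following holds as $I$ shrinks to $q$.
\begin{itemize}
\item[(a)] $\mu(A\mid H\cap L\in I)\to\mu(A\mid H\cap L=q)$.
\item[(b)] The law of the direction of $H$ given $H\cap L\in I$ converges weakly. The limit $\kappa_{L,q}$ is a version of the conditional law given $H\cap L=q$.
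\end{itemize}
\end{lemma}
\begin{proof}
The distribution function of $\alpha_L$ maps $\alpha_L$ to Lebesgue measure and intervals to intervals. So Lebesgue's differentiation theorem applies. Use it for $\ind_A$ and for a countable dense set of continuous functions of the direction.
\end{proof}

We write $\alpha_i:=\alpha_{L_i}$, $\kappa_i:=\kappa_{L_i,p}$ and $m_i(t):=\alpha_i(p+[-t,t]e_i)$. Conditioning on $(H_j)_{j\ne i}$ shows that, almost surely, $\kappa_i$ exists, $\kappa_i\{y_i=0\}=0$, and the direction of $H_i$ lies in $\supp\kappa_i$. To \textbf{resample} $H_i$ means to replace it by a hyperplane through $p$ with direction drawn from $\kappa_i$. If $B'$ is the resulting tuple, then $(B,B')$ is exchangeable.

For $i\ne j$, the \textbf{slope} of a hyperplane is $s=y_j/y_i\in\RR\cup\{\infty\}$. A hyperplane of slope $s$ through $p+ue_i$ meets $L_j$ at $p+(u/s)e_j$. The slope is a continuous function of the direction outside $\{y_i=y_j=0\}$, which is a null set for $\kappa_i$ and $\kappa_j$. Let $\kappa_i^{ij}$ and $\kappa_j^{ij}$ be its laws under $\kappa_i$ and $\kappa_j$.

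We say that $i$ and $j$ are \textbf{linked} if the supports of $\kappa_i^{ij}$ and $\kappa_j^{ij}$ have a common point in $\RR\setminus\{0\}$. This defines a graph on $\{1,\ldots,d\}$. Its connected components are the \textbf{blocks} of $B$.

\begin{lemma}\label{lem:unlinked}
For almost every $B$ the following holds. Let $i,j$ be unlinked. Let $I_n\subset L_i$ and $I_n'\subset L_j$ be intervals containing $p$ with $\alpha_i(I_n),\alpha_j(I'_n)\le K/n$. Then $\mu\{H\text{ meets both }I_n\text{ and }I_n'\}=o(1/n)$.
\end{lemma}
\begin{proof}
The intervals shrink to $p$. Restrict $n\mu$ to the hyperplanes in question and take its image under the slope. By Lemma~\ref{lem:diff}, every weak limit point is bounded by $K\kappa_i^{ij}$ and by $K\kappa_j^{ij}$. It is therefore concentrated on $\{0,\infty\}$. Since $\kappa_i^{ij}\{\infty\}=\kappa_j^{ij}\{0\}=0$, it vanishes.
\end{proof}

\section{Links force flatness}\label{sec:flat}

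Let $\alpha$ be a finite measure on $\RR$ without atoms, let $p\in\supp\alpha$, and put $m(t):=\alpha([p-t,p+t])$. We call $\alpha$ \textbf{flat} at $p$ if $\alpha(p+tI)/m(t)\to|I|/2$, as $t\downarrow0$, for every bounded interval $I$. This section proves the following key result.

\begin{proposition}\label{prop:flat}
Almost surely, if $i$ is linked to some $j$, then $\alpha_i$ is flat at $p$.
\end{proposition}

\subsection{A criterion on the real line}

\begin{lemma}\label{lem:line}
Suppose that for every $\delta\in(0,1)$ there are $t_0>0$ and a Borel set $G\ni p$ with $\alpha([p-t,p+t]\setminus G)=o(m(t))$ such that
\begin{equation}\label{eq:shift}
\alpha(q'+I)\le(1+\delta)\,\alpha\big(q+I+[-\delta t,\delta t]\big)
\end{equation}
whenever $q,q'\in G$, $|q-q'|\le t\le t_0$, and $I\subseteq[-t,t]$ is a compact interval containing $0$. Then $\alpha$ is flat at $p$.
\end{lemma}
\begin{proof}
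Let $G_0$ be the set belonging to $\delta=1/4$. The set $G_0\cap[p-t,p+t]$ is covered by at most $9$ intervals of radius $t/4$ centred in it. By \eqref{eq:shift}, each has measure at most $\frac54m(t/2)$. Hence $m(t)\le12\,m(t/2)$ for small $t$.

It follows that the measures $\nu_t:=\alpha(p+t\,\cdot)/m(t)$ are vaguely relatively compact as $t\downarrow0$. Let $\nu=\lim\nu_{t_k}$ be a limit point. Then $0\in\supp\nu$. Doubling and the density of $G$ also give the following, for every $\delta$.
\begin{itemize}
\item[(A)] Each $u\in\supp\nu$ is the limit of points $u_k=(q_k-p)/t_k$ with $q_k\in G$.
\end{itemize}
Let $u_k\to u$ be any sequence of this form. Let $I\ni0$ be a compact interval, and let $R>|u|$ satisfy $I\subseteq[-R,R]$. For large $k$, \eqref{eq:shift} gives
\begin{equation}\label{eq:shift2}
\begin{aligned}
\nu_{t_k}(u_k+I)&\le(1+\delta)\,\nu_{t_k}(I+[-\delta R,\delta R]),\\
\nu_{t_k}(I)&\le(1+\delta)\,\nu_{t_k}(u_k+I+[-\delta R,\delta R]).
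\end{aligned}
\end{equation}
For $u\in\supp\nu$, apply this to a slight enlargement of $I$. Let $k\to\infty$, and then let $\delta$ and the enlargement tend to $0$. We obtain $\nu(u+I)=\nu(I)$ for all compact intervals $I\ni0$. So $\nu$ is invariant under translation by every point of its support, and $\supp\nu$ is a closed subgroup of $\RR$.

It remains to exclude that this subgroup is discrete. The second inequality in \eqref{eq:shift2}, with $\delta=1/4$ and a short interval $I$, yields:
\begin{itemize}
\item[(B)] If $q_k\in G_0$ and $(q_k-p)/t_k\to u\ne0$, then $\supp\nu$ has a point within distance $|u|/2$ of $u$.
\end{itemize}
Suppose that $\supp\nu\cap[-2r,2r]=\{0\}$ for some $r>0$, and put
\[
s_k:=\sup\{|q-p|:q\in G_0,\ |q-p|\le rt_k\}.
\]
Then $s_k>0$, because $\alpha$ has no atoms, and $s_k/t_k\to0$ by (B). Let $\nu'$ be a limit point of $\nu_{s_k}$. By (B), the group $\supp\nu'$ is non-trivial, so it contains a point $w$ with $|w|>1$. By (A), along a subsequence there are $q_k\in G_0$ with $(q_k-p)/s_k\to w$. For large $k$ we then have $s_k<|q_k-p|\le rt_k$, contradicting the definition of $s_k$.

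Thus $\supp\nu=\RR$, and $\nu$ is a multiple of Lebesgue measure. The normalization gives $\nu([-1,1])=1$. As the limit point was arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flat}}
Fix $j$ and condition on all $H_k$ with $k\ne i$. This fixes the plane $E_{\{i,j\}}$ and the line $L_i$ in it. Choose coordinates $(a,h)$ in the plane with $L_i=\{h=0\}$, and write $\alpha=\alpha_i$. A line $\ell$ of the plane has the form $a=a(\ell)+\sigma(\ell)h$, with $\sigma=\infty$ for horizontal lines. We identify hyperplanes with their traces on the plane.

The trace of the remaining hyperplane $H_i$ is the axis $x:=L_j$, and $a(x)=p$. Let $\beta_x$ be the law of the height $h$ at which a $\mu$-distributed hyperplane meets $x$.

Suppose that $i$ and $j$ are linked. Then some finite $\sigma_*\ne\sigma(x)$ lies in the support of the law of $\sigma$ under both $\kappa_i$ and $\kappa_j$. Moreover, $\infty$ lies in its support under $\kappa_j$, since the trace of $H_j$ is horizontal.

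Fix a rational $\delta\in(0,1)$ and put $\varepsilon:=\delta/10$. Choose rationals $b,b_*,\eta$ with
\begin{equation}\label{eq:slopes}
|\sigma(x)-b|<\eta,\qquad|\sigma_*-b_*|<\eta,\qquad2\eta\le\varepsilon|b-b_*|.
\end{equation}
Put $\lambda:=1/(b-b_*)$ and $M:=|b|+\eta+2/(\varepsilon|\lambda|)$. Let $g,g'\ge0$ be continuous functions on $\RR\cup\{\infty\}$, determined by these parameters, that are positive exactly on $\{|\sigma-b_*|<\eta\}$ and on $\{|\sigma|>M\}$, respectively. By Lemma~\ref{lem:diff}, there are positive rationals $k_1,k_2,k_3,t_1$ such that, for all intervals $I$ with $0\in I\subseteq[-t_1,t_1]$,
\begin{align}
\int g(\sigma(\ell))\,\ind\{a(\ell)\in a(x)+I\}\,\mu(\dint\ell)&\approx k_1\,\alpha(a(x)+I),\label{eq:k1}\\
\int g(\sigma(\ell))\,\ind\{\ell\text{ meets }x\text{ at a height in }I\}\,\mu(\dint\ell)&\approx k_2\,\beta_x(I),\label{eq:k2}\\
\int g'(\sigma(\ell))\,\ind\{\ell\text{ meets }x\text{ at a height in }I\}\,\mu(\dint\ell)&\approx k_3\,\beta_x(I).\label{eq:k3}
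\end{align}
Here $\approx$ means that each side is at most $1+\varepsilon$ times the other.

For fixed rational parameters, let $D$ be the Borel set of all lines $x$ that satisfy $|\sigma(x)-b|<\eta$ and \eqref{eq:k1}--\eqref{eq:k3}. There are countably many such sets. By inner regularity, almost every $x$ for which $i,j$ are linked lies in a member $D'$ of a countable family of compact subsets of these sets. Put $G:=\{a(x):x\in D'\}$. By the density theorem, for almost every $x\in D'$ the point $p=a(x)$ is an $\alpha$-density point of $G$. By Lemma~\ref{lem:line}, it suffices to verify \eqref{eq:shift} for $G$, with $t_0:=t_1/(2+2|\lambda|)$.

Let $x,x'\in D'$ have intercepts $q,q'$ with $|q-q'|\le t\le t_0$, and let $0\in I\subseteq[-t,t]$. Put
\[
I_1:=(1+2\varepsilon)I,\qquad I_2:=I_1+[-\varepsilon t,\varepsilon t],\qquad I_3:=(1+2\varepsilon)I_2.
\]
We carry mass from $L_i$ to $x'$, then to $x$, and then back to $L_i$.

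A line $\ell$ with $g(\sigma(\ell))>0$ meets $x'$ at the height $(a(\ell)-q')/(\sigma(x')-\sigma(\ell))$. By \eqref{eq:slopes}, the denominator equals $\theta/\lambda$ with $|\theta-1|\le\varepsilon$. Hence $a(\ell)\in q'+I$ implies that the height lies in $\lambda I_1$. From \eqref{eq:k1} and \eqref{eq:k2} we get
\[
k_1\,\alpha(q'+I)\le(1+\varepsilon)^2k_2\,\beta_{x'}(\lambda I_1).
\]
Next, let $\ell$ with $|\sigma(\ell)|>M$ meet $x'$ at a height $h'\in\lambda I_1$, and let it meet $x$ at the height $h$. Comparing the first coordinates of the two points gives
\[
M|h-h'|\le|q-q'|+|\sigma(x)|\,|h-h'|+2\eta|h'|\le2t+(|b|+\eta)|h-h'|.
\]
So $|h-h'|\le\varepsilon|\lambda|t$, and \eqref{eq:k3} for $x'$ and for $x$ gives
\[
\beta_{x'}(\lambda I_1)\le(1+\varepsilon)^2\beta_x(\lambda I_2).
\]
Finally, the first step in reverse gives
\[
k_2\,\beta_x(\lambda I_2)\le(1+\varepsilon)^2k_1\,\alpha(q+I_3).
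\]
Since $(1+\varepsilon)^6\le1+\delta$ and $I_3\subseteq I+[-\delta t,\delta t]$, these three inequalities imply \eqref{eq:shift}.\qed

\section{The local model}\label{sec:model}

We now attach a stationary Poisson hyperplane process to each vertex and study how it changes under resampling.

\subsection{Regular flats}
Call an affine subspace $E\ni p$ \textbf{regular} if, for some normalization $m(t)>0$, the image of $\mu/m(t)$ under $H\mapsto t^{-1}((H\cap E)-p)$ converges vaguely, as $t\downarrow0$, to a measure $\Theta_\varphi\ne0$ on the hyperplanes of $E-p$. The measure $\varphi$ is unique up to a constant factor.

Suppose that $E_J$ is regular, $i\in J$ and $\varphi\{y_i\ne0\}>0$. Looking at the hyperplanes that meet $p+[-t,t]e_i$, we find that
\begin{equation}\label{eq:kappa}
\text{under }\kappa_i,\text{ the direction of the trace on }E_J\text{ has law proportional to }|y_i|\,\varphi(\dint y).
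\end{equation}
If the support of $\varphi$ spans $E_J-p$, it follows that $i,j\in J$ are linked if and only if $\varphi\{y_iy_j\ne0\}>0$. Moreover, the traces of the $H_i$, $i\in J$, then form a basis of directions in $\supp\varphi$. If $\varphi$ is concentrated on two complementary subspaces, this basis splits between them. Therefore, for a regular $E_J$ with spanning $\varphi$,
\begin{equation}\label{eq:irred}
J\text{ is connected by links}\quad\Longleftrightarrow\quad\varphi\text{ is irreducible}.
\end{equation}

\begin{lemma}\label{lem:charts}
Let $m(t)>0$. Suppose that each $i\in J$ is of one of the following two kinds, and that the first kind occurs.
\begin{itemize}
\item[(I)] $\alpha_i$ is flat at $p$, and $m_i(t)/m(t)\to\rho_i\in(0,\infty)$.
\item[(II)] $m_i(Kt)=o(m(t))$ for every $K>0$.
\end{itemize}
Then $E_J$ is regular, and $\varphi\{y_i\ne0\}>0$ exactly for the indices of kind (I).
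\end{lemma}
\begin{proof}
The hyperplanes of $E_J-p$ that are not parallel to $e_i$ form an open set $O_i$, and these sets cover all hyperplanes. Parametrize $O_i$ by the intercept $u$ on $\RR e_i$ and the direction.

For $i$ of kind (I), flatness and Lemma~\ref{lem:diff}(b), applied to the intervals between $p$ and $p+tue_i$, show that the rescaled joint law of intercept and direction converges vaguely to $\frac{\rho_i}2\,\dint u\otimes\kappa_i$. Passing to the trace on $E_J$ is $\kappa_i$-almost everywhere continuous, so the rescaled measures converge on $O_i$. For $i$ of kind (II) they converge to zero on $O_i$.

A partition of unity gives a vague limit on the whole space. A translation shifts $u$ by an amount depending only on the direction. Hence the limit is translation invariant, and thus of the form $\Theta_\varphi$.
\end{proof}

\begin{lemma}\label{lem:regular}
Almost surely, for every connected $J$ with $|J|\ge2$, the flat $E_J$ is regular, with normalization $m_i$ for any $i\in J$. Its directional measure $\varphi_J$ is spanning and irreducible.
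\end{lemma}
\begin{proof}
By Proposition~\ref{prop:flat}, all $\alpha_i$ with $i\in J$ are flat at $p$. Let $i,j\in J$ be linked. Take a continuous $g\ge0$ with compact support in $\RR\setminus\{0\}$ that is positive at a common point of the supports of $\kappa_i^{ij}$ and $\kappa_j^{ij}$.

A hyperplane of slope $s$ meets $L_j$ within distance $t$ of $p$ exactly when it meets $L_i$ within distance $|s|t$. Integrating $g(s)$ over these hyperplanes in both ways gives
\[
m_j(t)\Big(\int g\,\dint\kappa_j^{ij}+o(1)\Big)=m_i(t)\Big(\int|s|\,g(s)\,\kappa_i^{ij}(\dint s)+o(1)\Big).
\]
Both integrals are positive. By connectedness, all ratios $m_i/m_j$ within $J$ have positive finite limits. Lemma~\ref{lem:charts} now gives regularity. By \eqref{eq:kappa}, the support of $\varphi_J$ contains the directions of the traces of all $H_i$, $i\in J$, so it spans. Irreducibility follows from \eqref{eq:irred}.
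\end{proof}

For a block $J$ with $|J|\ge2$ we normalize $\varphi_J$ to have mass $1$. For a block $J=\{i\}$ we let $\varphi_J$ be the unit mass at the only direction of the line $E_J$. We have $\RR^d=\bigoplus_J(E_J-p)$. Extend each hyperplane of $E_J-p$ to a hyperplane of $\RR^d$ by adding the other summands. The sum over all blocks of the extended measures $\Theta_{\varphi_J}$ is translation invariant, so it equals $\Theta_{\varphi_B}$ for a directional measure $\varphi_B$.

\emph{The measure $\varphi$ of Theorem~\ref{thm:main} is $\varphi_B$.} The \textbf{local model} of $B$ is the pair $(\varphi_B;u_B)$, where $u_B$ is the tuple of directions of $H_1,\ldots,H_d$. We regard local models as equivalent if a linear map carries the measure $\Theta_{\varphi}$ and the $d$ linear hyperplanes of one to those of the other. Multiplying the $\varphi_J$ by positive constants gives an equivalent model.

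\subsection{Invariance under resampling}

\begin{proposition}\label{prop:inv}
Let $B'$ arise from $B$ by resampling $H_i$. Almost surely, the following holds.
\begin{itemize}
\item[(a)] For each $j$, the indices $i,j$ are linked for $B$ if and only if they are linked for $B'$.
\item[(b)] $B$ and $B'$ have the same blocks.
\item[(c)] The local model of $B'$ is equivalent to $(\varphi_B;u')$, where $u'$ is obtained from $u_B$ by replacing the $i$th entry by a direction whose conditional law is proportional to $|y_i|\,\varphi_B(\dint y)$.
\end{itemize}
\end{proposition}
\begin{proof}
First let $J\ni i$ be connected for $B$, with $|J|\ge2$. Neither $p$ nor $E_J$ changes, so $E_J$ is regular for $B'$ with the same irreducible measure $\varphi_J$. By \eqref{eq:irred}, $J$ is connected for $B'$. Taking $J=\{i,j\}$ and using exchangeability gives (a).

Now let $J$ be a block of $B$ with $i\notin J$ and $|J|\ge2$. Let $y$ be the direction of the new hyperplane, and let $E_J'$ be the flat of $B'$ that corresponds to $J$. It is spanned at $p$ by the new axis vectors $e_j-(y_j/y_i)e_i$, $j\in J$. We claim that $E_J'$ is regular, and that the projection along $e_i$ identifies its limit measure with $\Theta_{\varphi_J}$.

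If $y_j=0$ for all $j\in J$, nothing changes. Otherwise choose $j\in J$ with $s:=y_j/y_i\ne0$. Almost surely $s\in\supp\kappa_i^{ij}$. Since $i,j$ are unlinked, $s\notin\supp\kappa_j^{ij}$. Take a continuous $g\ge0$ with $g(s)>0$ whose compact support avoids $0$ and $\supp\kappa_j^{ij}$. A hyperplane with slope in $\supp g$ that meets $L_i$ within distance $t$ of $p$ meets $L_j$ within distance $Ct$, for a constant $C$. Hence
\[
m_i(t)\Big(\int g\,\dint\kappa_i^{ij}+o(1)\Big)\le o(m_j(Ct)).
\]
Since $\alpha_j$ is flat at $p$, we conclude that $m_i(Kt)=o(m_j(t))$ for every $K$.

By Lemma~\ref{lem:charts}, $E_{J\cup\{i\}}$ is regular, and its limit measure is concentrated on hyperplanes parallel to $e_i$. Vague convergence passes to traces on subspaces through $p$, because the limit gives no mass to hyperplanes through a given point. Both $E_J$ and $E'_J$ are complements of $L_i$ in $E_{J\cup\{i\}}$, and the claim follows. By \eqref{eq:irred}, $J$ is connected for $B'$.

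We have shown that every block of $B$ is contained in a block of $B'$. By exchangeability the converse holds too, which proves (b). For (c), use the identity on the flat of the block containing $i$, and the projection along $e_i$ on the other flats. The direct sum of these maps is the required equivalence. The law of the new entry is given by \eqref{eq:kappa}, or is trivial if $\{i\}$ is a block.
\end{proof}

\subsection{Identification of the mixture}
Let $\varphi$ be spanning, and let $u=(u_1,\ldots,u_d)$ be a basis of directions. Add $u_1^\perp,\ldots,u_d^\perp$ to a Poisson process with intensity measure $\Theta_\varphi$. Let $g_T(\varphi;u)$ be the expected number of cells of type $T$ with vertex $0$, divided by $f_0(T)$. This function is bounded, symmetric in $u$, and invariant under equivalence.

Let $V_\varphi$ be the probability measure proportional to $|\det u|\,\varphi^{\otimes d}(\dint u)$. The cell and vertex intensities of a Poisson hyperplane tessellation are equal \cite[Theorem 10.3.1]{SW}. The multivariate Mecke formula therefore gives
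\begin{equation}\label{eq:palm}
\PP[\type(Z(\varphi))=T]=\int g_T(\varphi;u)\,V_\varphi(\dint u).
\end{equation}

\begin{proposition}\label{prop:mix}
For every $T$ we have $\EE\,g_T(\varphi_B;u_B)=\PP[\type(Z(\varphi_B))=T]$.
\end{proposition}
\begin{proof}
Let $Q$ be the Gibbs sampler for $V_\varphi$. It picks a uniform index and redraws that entry of $u$ with density proportional to $|\det u|$ with respect to $\varphi$. It commutes with equivalences and permutations. Resampling preserves the law of $B$, so Proposition~\ref{prop:inv}(c) gives
\[
\EE\,g_T(\varphi_B;u_B)=\EE\,(Q^kg_T)(\varphi_B;u_B),\qquad k\ge1.
\]
By \eqref{eq:palm} and dominated convergence, it suffices to prove the following for fixed $\varphi$. For every bounded symmetric $g$ and every starting basis $u$, the Ces\`aro means of $Q^kg(u)$ converge to $\int g\,\dint V_\varphi$.

The kernel $Q$ is reversible with respect to $V_\varphi$. So the Ces\`aro means converge in $L^2(V_\varphi)$ to a symmetric invariant function $\bar g$. Its Dirichlet form vanishes, so $\bar g$ takes equal values on almost all pairs of bases that differ in one entry. By the Steinitz exchange lemma, two bases are joined, up to ordering, by a chain of such pairs formed from their $2d$ entries. Thus $\bar g$ is constant.

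Finally, once every entry has been redrawn, the law of the chain is absolutely continuous with respect to $V_\varphi$. This happens after an almost surely finite number of steps, so the convergence holds from every starting basis.
\end{proof}

\section{Convergence of Schl\"afli random cones}\label{sec:conv}

We first show that the cells at $p$ are products of their faces in the flats of the blocks, and then prove Theorem~\ref{thm:main}.

\subsection{The product structure}
Consider the graph formed by the vertices and bounded edges of the arrangement. Its degrees are at most $2d$. Every vertex has its own links and blocks, determined by its $d$ hyperplanes and $\mu$. Along an edge one hyperplane is replaced by another, and we let the new one inherit the index of the old one.

\begin{lemma}\label{lem:nb}
With probability tending to $1$, the vertex $p$ has $2d$ neighbours, and they all have the same blocks as $p$. Moreover, at both neighbours on $L_i$, the index $i$ is linked to the same indices as at $p$.
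\end{lemma}
\begin{proof}
Condition on $B$ and fix one of the two half-lines of $L_i$ starting at $p$. The first hyperplane $H$ that meets it has density $(n-d)(1-\alpha_i([p,H\cap L_i]))^{n-d-1}$ with respect to $\mu$, on the set of hyperplanes meeting the half-line. This density decreases with the distance from $p$, and its total mass tends to $1$. The law of $H$ is thus a mixture of the laws $\mu(\,\cdot\mid H\cap L_i\in I)$ over intervals $I$ with endpoint $p$. The length of $I$ tends to $0$ in probability.

Apply Lemma~\ref{lem:diff}(a) to the finitely many sets of hyperplanes that produce a given link graph together with $(H_j)_{j\ne i}$. It shows that the link graph of the neighbour converges in conditional distribution to that of the resampled tuple $B'$. Now use Proposition~\ref{prop:inv}.
\end{proof}

\begin{lemma}\label{lem:quad}
With probability tending to $1$, for all unlinked $i,j$, the four $2$-faces at $p$ in the plane $E_{\{i,j\}}$ are quadrilaterals.
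\end{lemma}
\begin{proof}
If one of these faces is a triangle, then the same hyperplane is the first one on a half-line of $L_i$ and on a half-line of $L_j$. Apply Lemma~\ref{lem:unlinked} to the initial intervals of mass $K/n$ on these half-lines. For unlinked $i,j$, the conditional probability of this event is at most $2e^{-K}+o(1)$. Since $K$ is arbitrary, it tends to $0$.

The plane $E_{\{i,j\}}$ carries an arrangement of $n-d+2$ exchangeable lines. Call one of its vertices \emph{free} if its two lines are unlinked. With respect to a generic linear function, each vertex $v$ is the lowest point of exactly one face $F_v$, and only $O(n)$ faces are unbounded. Call $v$ \emph{clean} if $F_v$ is bounded, $F_v$ is not a triangle, and all vertices of the plane within graph distance $2$ of $v$ are free.

Let $W$ and $W'$ be the numbers of free and clean vertices. By the first paragraph and Lemma~\ref{lem:nb}, we have $\EE(W-W')=o(n^2)$. Let $W''$ be the number of clean $v$ for which $F_v$ is not a quadrilateral. These faces have at least five free vertices, and the other faces $F_v$ with clean $v$ have four.

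There are exactly $4W$ incidences between free vertices and faces. Hence $4W'+W''\le4W$. The number of such incidences with non-quadrilateral faces is therefore at most $4W-4(W'-W'')\le20(W-W')$. Its expectation is $o(n^2)$, and exchangeability gives the claim.
\end{proof}

Call a vertex \textbf{good} if it has $2d$ neighbours, all with the same blocks, and if any two of its edges that belong to different blocks span a quadrilateral. By the last two lemmas, the expected number of vertices that are not good is $o(n^d)$. The degrees are bounded, so for every fixed $R$,
\begin{equation}\label{eq:good}
\PP[\text{all vertices within graph distance }R\text{ of }p\text{ are good}]\to1.
\end{equation}

\begin{lemma}\label{lem:prod}
Let $P$ be a cell with vertex $p$ such that $F_J:=P\cap E_J$ is bounded for each block $J$. Let $R$ be the sum of the graph diameters of the $F_J$. If all vertices within distance $R$ of $p$ are good, then $P$ is a polytope combinatorially equivalent to $\prod_JF_J$.
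\end{lemma}
\begin{proof}
Let $w=(w_J)_J$ be a tuple of vertices of the $F_J$. Let $\mathcal B_J(w_J)$ be the set of $|J|$ hyperplanes that define $w_J$ within $E_J$. Let $|w|$ be the sum of the distances from $p$ to $w_J$ in the graphs of the $F_J$. We prove two statements by induction on $|w|$.
\begin{itemize}
\item[(1)] The sets $\mathcal B_J(w_J)$ are disjoint. They are the blocks of a vertex $\Psi(w)$ of $P$ at distance at most $|w|$ from $p$.
\item[(2)] If the edge of $F_J$ that leaves $H\in\mathcal B_J(w_J)$ at $w_J$ ends on $H'$, then so does the edge of $P$ that leaves $H$ at $\Psi(w)$.
\end{itemize}
Both are clear for $|w|=0$. For $|w|>0$, obtain $w^-$ by moving one coordinate one step towards $p$. Then (1) for $w$ follows from (1) and (2) for $w^-$, because $\Psi(w^-)$ is good.

Statement (2) is clear if $w_{J'}=p$ for all $J'\ne J$, since then $\Psi(w)\in F_J$. Otherwise, choose $w^-$ by moving a coordinate $J'\ne J$. At $\Psi(w^-)$, the edge leaving $H$ and the edge leading to $\Psi(w)$ belong to different blocks, so they span a quadrilateral. By (2) for $w^-$, the first edge ends on $H'$. The opposite edge of the quadrilateral is the one leaving $H$ at $\Psi(w)$, and it also ends on $H'$. This completes the induction.

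By (2), all edges of $P$ at the vertices $\Psi(w)$ are bounded and lead to vertices of the same form. So $P$ is a polytope, and these are all its vertices. By (1), its vertex--facet incidences are those of the product.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Condition on $B$. For each block $J$ with $|J|\ge2$, fix $i\in J$ and choose $t_n^J\to0$ with $n\,m_i(t_n^J)=1$. By Lemma~\ref{lem:regular} and the Poisson limit theorem, the traces of $H_{d+1},\ldots,H_n$ on $E_J$, dilated by $1/t_n^J$ about $p$, converge in distribution to a Poisson process. Its intensity measure is a multiple of $\Theta_{\varphi_J}$.

The limits for different blocks are independent. Indeed, a hyperplane that meets the ball of radius $Kt_n^J$ about $p$ in $E_J$ meets one of the axes $L_k$, $k\in J$, in an interval about $p$ of mass $O(1/n)$. By Lemma~\ref{lem:unlinked}, the probability that some hyperplane does this for two different blocks tends to $0$.

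In each limit process, with the $|J|$ hyperplanes through the origin added, the cells at the origin are almost surely simple polytopes that are touched by no further hyperplane. Their types are thus stable under small perturbations. Consequently, the types of the faces at $p$ in the flats $E_J$ converge jointly in distribution to the types of these cells. For a block with one element, the faces are segments with probability tending to $1$.

In particular, the number $R$ in Lemma~\ref{lem:prod} is tight. By \eqref{eq:good}, with probability tending to $1$, all $2^d$ cells at $p$ are combinatorially the products of their faces $F_J$. The cells at the origin in the local model are the Cartesian products of the limiting cells. Hence $\EE\,\xi_n(T)\to\EE\,g_T(\varphi_B;u_B)$. By \eqref{eq:root} and Proposition~\ref{prop:mix},
\[
\PP[\type(S_n)=T]\to\PP[\type(Z(\varphi_B))=T]\qquad\text{for every }T.
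\]
The limits sum to $1$. As in \cite{KTT}, Scheff\'e's lemma then gives convergence in total variation.

Replacing one hyperplane affects only $O(n^{d-1})$ cones, and so changes the proportion of cones of type $T$ by $O(1/n)$. The bounded differences inequality and the Borel--Cantelli lemma give the almost sure convergence.\qed

\begin{remark}\label{rem:shape}
If there is almost surely only one block, the proof also gives convergence of shapes. Each cell $P$ at $p$, dilated by $1/t_n$ about $p$, then converges in distribution in the Hausdorff metric to a $d$-dimensional polytope. Let $h$ be a bounded, continuous and affine invariant function of convex bodies. We may give each cell the weight $h(P)$ in the definitions of $\xi_n(T)$ and $g_T$, and Proposition~\ref{prop:mix} remains valid.

The profile is the image of $P$ under a central projection that is smooth near $p$. On the scale $t_n$ this projection differs by $o(1)$ from an invertible affine map. Summing over $T$, we find that the expectation of $h$ at the profile of $S_n$ tends to $\EE\,h(Z(\varphi_B))$. The profile is bounded with probability tending to $1$, and the value of $h$ on the complementary event is immaterial.
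\end{remark}

\section{The cube of Cover and Efron}\label{sec:cube}

We begin by observing that
\begin{equation}\label{eq:nolinks}
\PP[S_n\text{ is a cube}]\to1\quad\Longleftrightarrow\quad\text{almost surely }B\text{ has no links}.
\end{equation}
If there are no links, then $\varphi_B$ charges only $d$ directions, and $Z(\varphi_B)$ is a parallelepiped. If $i,j$ are linked, then $\varphi_B\{y_iy_j\ne0\}>0$. With positive probability, one hyperplane with such a direction cuts off a triangular $2$-face at the origin of the local model. So $g_T(\varphi_B;u_B)>0$ for some type $T$ other than the cube, and \eqref{eq:nolinks} follows from Proposition~\ref{prop:mix} and Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:cube}}
(i)$\Rightarrow$(ii). Suppose that a tuple as in (ii) exists. Denote the corresponding hyperplanes by $H_1,H_2,Y,H_3,\ldots,H_d$. Then $B=(H_1,\ldots,H_d)$ has an absolutely continuous law, and $Y$ passes through $p$.

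The tuple obtained from $B$ by replacing $H_1$ by $Y$ also has an absolutely continuous law, and it has the same axis $L_1$ and the same vertex $p$. So the direction $y$ of $Y$ lies in $\supp\kappa_1$, and $y_1\ne0$. In the same way, $y\in\supp\kappa_2$ and $y_2\ne0$. Thus $1$ and $2$ are linked. By absolute continuity, this event has positive $\mu^{\otimes d}$-measure, and (i) fails by \eqref{eq:nolinks}.

(ii)$\Rightarrow$(iii). We work on $\SS^d$, and let $\mu_n\to\mu$ be the symmetrized empirical measures of the normals. A triangular $2$-face determines a tuple of $d+1$ normals: three for its sides, followed by $d-2$ for the great $2$-sphere that contains it. Let $\lambda_n$ give mass $n^{-d}$ to each such face, spread evenly over the admissible orderings and signs.

Each vertex lies in a bounded number of $2$-faces. So the three relevant marginals of $\lambda_n$ are bounded by $C\mu_n^{\otimes d}$, and those of any weak limit point $\lambda$ are bounded by $C\mu^{\otimes d}$.

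Near a linearly independent tuple, the area of the triangle is bounded from below. Each of the $O(n^{d-2})$ great $2$-spheres contains only $O(1)$ such faces. So $\lambda$ is concentrated on dependent tuples, and $\lambda=0$ by (ii). Hence there are $o(n^d)$ triangular $2$-faces.

By Euler's formula, the faces on each great $2$-sphere have fewer than four sides on average. Thus only $o(n^d)$ of all $2$-faces are not quadrilaterals, and they lie in $o(n^d)$ cells. Every other cell is a simple polytope whose $2$-faces are all quadrilaterals. It is a cube, by the proof of Lemma~\ref{lem:prod} with all blocks of size one.

(iii)$\Rightarrow$(i). The random arrangements almost surely satisfy the hypotheses of (iii), so dominated convergence applies.\qed

\subsection{Proof of Theorem~\ref{thm:dim}(a)}
Suppose that links occur with positive probability. By Proposition~\ref{prop:flat} and Fubini's theorem, there is a line $L$ such that $\alpha_L$ is flat on a set of positive $\alpha_L$-measure. At each point of this set we have $m(2t)/m(t)\to2$, and hence $\log m(t)/\log t\to1$. By the mass distribution principle, $\alpha_L$ is not concentrated on any set of Hausdorff dimension less than $1$.

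However, $\alpha_L$ is the image of $\mu$ under $H\mapsto H\cap L$, which is locally Lipschitz on an open set of full measure. This contradicts the assumption on $\mu$. The claim follows from \eqref{eq:nolinks}.\qed

\subsection{Proof of Theorem~\ref{thm:dim}(b)}
We show that $1$ and $2$ are almost surely linked. By symmetry there is then only one block, and all claims follow from Lemma~\ref{lem:regular}, \eqref{eq:nolinks} and Remark~\ref{rem:shape}.

We regard hyperplanes as points of the dual projective space. Call a measure there \emph{thick} if it vanishes on hyperplanes and on Borel sets of Hausdorff dimension at most $1$. The lower local dimension of a thick measure exceeds $1$ almost everywhere; see \cite[Chapter 10]{Fal}. Up to an arbitrarily small mass, it is therefore concentrated on a compact subset $A$ of an affine chart on which
\begin{equation}\label{eq:frostman}
\mu(A\cap B(x,r))\le Cr^s\qquad\text{for all }x\text{ and }r>0,
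\end{equation}
with some $s\in(1,2]$.

\medskip\noindent\emph{Step 1: reduction to $d=2$.} We use the following result of Ren \cite{Ren}, which builds on work of Orponen, Shmerkin and Wang \cite{OSW}. We state it in the form given by Bright, Ortiz and Zakharov \cite[Theorem 4.4, case $k=1$]{BOZ}. Their quantitative non-concentration hypothesis follows from ours by compactness.

\begin{theorem}\label{thm:tubes}
Let $d\ge3$, $1<\tau<s\le2$ and $\varepsilon>0$. Let $\nu_0,\nu_1$ be probability measures on $\RR^d$ with disjoint compact supports, which vanish on affine hyperplanes and satisfy $\nu_k(B(x,r))\le Cr^s$. Then there are $K<\infty$ and a Borel set $G$ with $(\nu_0\otimes\nu_1)(G)\ge1-\varepsilon$ such that, for all $(x,z)\in G$ and $r>0$, the $r$-neighbourhood of the line through $x$ and $z$ has $\nu_1$-measure at most $Kr^\tau$.
\end{theorem}

Taking traces on a hyperplane $x$ corresponds to the projection $\pi_x$ from the point $x$. Apply the theorem to the normalized restrictions of $\mu$ to two disjoint compact sets satisfying \eqref{eq:frostman}, and let $\varepsilon\to0$. For $\nu_0$-almost every $x$, the measure $\pi_x\nu_1$ has lower local dimension at least $\tau>1$ almost everywhere.

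Countably many products of such compact sets cover $\mu\otimes\mu$-almost all pairs. Moreover, the preimage of a hyperplane under $\pi_x$ is a hyperplane. So $\pi_x\mu$ is thick for $\mu$-almost every $x$.

Repeating this $d-2$ times, we see that the law of the trace on the plane $H_3\cap\ldots\cap H_d$ is almost surely thick. Whether $1$ and $2$ are linked depends only on this law and on the traces of $H_1$ and $H_2$. We may therefore assume that $d=2$.

\medskip\noindent\emph{Step 2: the case $d=2$.} Write $x,z$ for the points dual to $H_1,H_2$. The line $\ell$ through them is dual to $p$. Then $\kappa_1$ is the conditional law of $x$ given $(z,\ell)$, and $\kappa_2$ is that of $z$ given $(x,\ell)$. We must show that their supports have a common point other than $x$ and $z$.

Let $\nu$ be the restriction of $\mu$ to a compact set $A\subset\RR^2$ satisfying \eqref{eq:frostman}. Then $\iint|x-z|^{-1}\,\nu(\dint x)\,\nu(\dint z)<\infty$, so almost every orthogonal projection of $\nu$ has a square integrable density \cite[Theorem 9.7]{Mat}. Disintegrating $\nu$ along parallel lines yields finite measures $\nu_\ell$ on almost all lines $\ell$. For bounded Borel functions $\psi_1,\psi_2$, Plancherel's formula gives
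\[
\int\nu_\ell(\psi_1)\,\nu_\ell(\psi_2)\,\dint\ell=c\iint\frac{\psi_1(x)\,\psi_2(z)}{|x-z|}\,\nu(\dint x)\,\nu(\dint z),
\]
where $\dint\ell$ is the motion-invariant measure on lines and $c>0$.

Thus $\int\nu_\ell\otimes\nu_\ell\,\dint\ell=c\,|x-z|^{-1}\,\nu\otimes\nu$. The right-hand side vanishes on the diagonal, so almost every $\nu_\ell$ has no atoms. It also follows that, under $\nu\otimes\nu$, the triple $(\ell,x,z)$ has law proportional to
\[
|x-z|\,\nu_\ell(\dint x)\,\nu_\ell(\dint z)\,\dint\ell.
\]
Hence, for almost all $(x,z)\in A\times A$, the restrictions of $\kappa_1$ and $\kappa_2$ to $A$ are both equivalent to the non-zero measure $\nu_\ell$. Both supports contain the infinite set $\supp\nu_\ell$, so $1$ and $2$ are linked. Since $\mu(A)$ can be taken arbitrarily close to $1$, the proof is complete.\qed

\end{document}
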